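\documentclass[aps,prd,amsmath,amssymb,nofootinbib,11pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Stress fluctuations outside a black hole give both viscosities of the horizon-fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black-hole horizon behaves as a fluid with positive shear viscosity and
negative bulk viscosity. Existing fluctuation arguments for the negative
coefficient need an infrared frequency as an input. We obtain both
coefficients from a single Green--Kubo formula for the stress tensor of the
quantum fields outside the horizon. In a Pauli--Villars model of induced
gravity, in any dimension $D\geq4$ and for static or rotating horizons in
thermal equilibrium, we prove that $\eta=1/16\pi G$ and
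$\zeta=-(D-3)/[8\pi G(D-2)]$, up to corrections suppressed by the
microscopic mass scale. The strain may have any shape and any time
dependence, and nothing is fitted. In the near-horizon limit we also give an
exact, model-independent explanation of the sign: the two viscosities have
Damour's ratio if and only if the commutator of the energy and momentum
densities has no Schwinger term.
\end{abstract}

\maketitle

\section{Introduction}

Damour found that the Einstein equations on an event horizon are those of a
viscous fluid \cite{Damour,PT}. In $D=n+2$ dimensions its shear and bulk
viscosities are
\be
\eta=\frac1{16\pi G},\qquad \zeta=-\frac{n-1}{n}\,\frac1{8\pi G}.
\label{damour}
\ee
The viscosities of an ordinary fluid are time integrals of equilibrium
stress correlations \cite{Kubo}. If the horizon-fluid has a statistical
origin, the same should be true of \eqref{damour}.

Bhattacharya and Shankaranarayanan \cite{BS} addressed this problem for the
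four-dimensional Schwarzschild black hole. They obtained $\zeta=-1/16\pi G$
from area fluctuations, assuming an anti-causal response and a single mode
with wavelength equal to the horizon circumference. Their method does not
give $\eta$. Its extension to Kerr--Newman and to higher dimensions
\cite{CBS} takes the frequency of the mode from Bekenstein's area quantum. A
later effective field theory \cite{BS2} has a constant that is fixed by
matching to \eqref{damour}.

A second line of work starts from quantum fields. Candelas and Sciama
\cite{CS} related tidal dissipation to fluctuations of the horizon shear.
Chirco, Eling and Liberati \cite{CEL} applied the Kubo formula to matter in
the Rindler wedge and found a shear viscosity proportional to the
entanglement entropy density (see also \cite{LPTZ}). Prokhorov \cite{Prok}
expressed the zero-frequency Rindler viscosities through the spectral
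densities of the stress tensor. These Rindler calculations are in flat space
and, for unitary fields, give a non-negative bulk viscosity. To our
knowledge, the pair \eqref{damour} has not been obtained from microscopic
correlation functions.

We do so here in Sakharov's induced gravity \cite{Sakharov}, where the fields
that fluctuate also generate $G$. The same idea has long been used for
black-hole entropy \cite{entropy}, in particular with Pauli--Villars fields
\cite{DLM}. Compared with \cite{BS,CBS,BS2}, we obtain $\eta$ together with
$\zeta$, treat inhomogeneous and rapidly varying strains, and bound the
error. No infrared frequency or future boundary condition is used. The model
contains fields of negative statistical weight, and we show that no
Green--Kubo integral can be negative if all weights are positive.

Section II sets up the Green--Kubo formula. Section III evaluates it exactly
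in the near-horizon limit and identifies the origin of the negative sign.
Section IV contains the main result, for curved black-hole spacetimes.
Section V discusses its scope.

\section{Green--Kubo theory for the horizon-fluid: An outline}

We set $\hbar=c=k_B=1$, use signature $(-,+,\dots,+)$ and take $D\geq4$. The
construction has four ingredients.
\begin{enumerate}
\item \emph{Equilibrium.} Near the future horizon $\cH$ we use Gaussian null
coordinates,
\be
ds^2=2\,dv\,dr-r\alpha\,dv^2+2r\beta_A\,dv\,dy^A+q_{AB}\,dy^Ady^B .
\label{metric}
\ee
The Killing vector is $\xi=\partial_v$, the horizon is $r=0$ and the exterior
is $r>0$. On $\cH$, $\alpha=2\kappa>0$. The exterior fields are thermal with
respect to $\xi$ at $T=\kappa/2\pi$.

\item \emph{Strain.} As an external source we apply
\be
\delta q_{AB}=h_{AB}=f(v)\,e_{AB}(r,y),
\label{strain}
\ee
with the other metric components fixed. Here $f$ is smooth with compact
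support and $e_{AB}$ is smooth across $r=0$. The surface $\cH$ stays null and
$\kappa$, hence the fluid pressure, is unchanged. The shear and expansion of
$\cH$ are given by $\frac12\dot h_{AB}=\sigma_{AB}+\theta q_{AB}/n$, where a
dot is $\partial_v$.

\item \emph{Current.} The strain changes the matter action by
$X(h)=\frac12\int\sqrt{-g}\,T^{\mu\nu}h_{\mu\nu}$. To retain only the
exterior we use $h_\epsilon=\chi(r/\epsilon)h$, where $\chi$ rises smoothly
from $0$ to $1$ on $[1,2]$. Then $X(h_\epsilon)=\int fF_\epsilon\,dv$, with
\be
F_\epsilon(v)=\frac12\int dr\,d^ny\,\sqrt q\;\chi(r/\epsilon)\,e_{AB}T^{AB}.
\label{current}
\ee
The fluid stress is thus the tangential stress of the fields, integrated
along ingoing light rays.

\item \emph{Friction.} Let $C_\epsilon(v)$ be the connected, symmetrised
autocorrelation of $F_\epsilon$, and $S_\epsilon(\omega)$ its Fourier
transform. The Green--Kubo friction is \cite{Kubo}
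\be
\gamma_\epsilon(\omega)=\frac{\tanh(\omega/2T)}{\omega}\,S_\epsilon(\omega).
\label{GK}
\ee
At $\omega=0$ this is $T^{-1}\int_0^\infty C_\epsilon\,dv$. By the KMS
condition the commutator of $F_\epsilon$ has Fourier transform
$2\omega\gamma_\epsilon$. The dissipated energy is therefore
\be
\cD_\epsilon[h]\equiv\int\frac{d\omega}{2\pi}\,
\gamma_\epsilon(\omega)\,\omega^2|\hat f(\omega)|^2
=-\frac i2\big\langle[X(\dot h_\epsilon),X(h_\epsilon)]\big\rangle .
\label{work}
\ee
\end{enumerate}

A Newtonian fluid dissipates
$\int_{\cH}(2\eta\,\sigma_{AB}\sigma^{AB}+\zeta\theta^2)$. Its friction is
independent of frequency and equals
\be
\gamma=\frac14\int_{r=0}d^ny\,\sqrt q\,
\Big[2\eta\Big(e_{AB}e^{AB}-\frac{(\tr e)^2}{n}\Big)+\zeta\,(\tr e)^2\Big].
\label{newton}
\ee
Our task is to show that \eqref{GK} takes this form as $\epsilon\to0$, and to
find $\eta$ and $\zeta$.

There is one obstruction. For a real stationary current with positive
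probabilities, classical or quantum, $C$ is even and $S\geq0$ by Bochner's
theorem. Hence, for every $b>0$,
\be
\int_{-\infty}^0e^{bv}C(v)\,dv=\int_0^\infty e^{-bv}C(v)\,dv
=\int\frac{d\omega}{2\pi}\,\frac{b\,S(\omega)}{b^2+\omega^2}\geq0 .
\label{nogo}
\ee
Integrating over the past instead of the future thus cannot change the sign.
(In \cite{BS} the sign enters when the correlation is replaced by a complex
exponential and the imaginary part of its integral is kept.) A negative
Green--Kubo integral requires contributions of negative weight. The integral
diverges as $\epsilon\to0$ in an unregulated field theory, and a covariant
regulator supplies such contributions.

\section{Fluctuations near the horizon and the sign of $\zeta$}

In this section we take the Rindler limit of \eqref{metric}:
$\alpha=2\kappa$, $\beta_A=0$, $q_{AB}=\delta_{AB}$, with constant $e_{AB}$
and the Minkowski vacuum as the state. Poincar\'e invariance and conservation
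give the spectral representation \cite{BD}
\be
\langle T_{\mu\nu}(x)T_{\alpha\beta}(0)\rangle_c=\int_0^\infty ds\,
\big[\rho_2(s)P^{(2)}_{\mu\nu\alpha\beta}+\rho_0(s)P^{(0)}_{\mu\nu\alpha\beta}\big]
\Delta_s(x).
\label{KL}
\ee
Here $\Delta_s$ is the free Wightman function of squared mass $s$,
$\Theta_{\mu\nu}=g_{\mu\nu}-\partial_\mu\partial_\nu/s$, and
\[
P^{(0)}_{\mu\nu\alpha\beta}=\frac{\Theta_{\mu\nu}\Theta_{\alpha\beta}}{n+1},
\qquad
P^{(2)}_{\mu\nu\alpha\beta}=\Theta_{\mu(\alpha}\Theta_{\beta)\nu}
-P^{(0)}_{\mu\nu\alpha\beta}.
\]
The fields may interact, and $\rho_2,\rho_0$ may have either sign. We assume
that the integrals $A_J=\int ds\,\rho_J(s)/s^2$ converge absolutely.
Inserting \eqref{KL} in a Kubo formula follows \cite{Prok}. With the current
\eqref{current} the result can be found at every frequency.

\medskip\noindent\textbf{Theorem 1.}
\emph{For every real $\omega$, $\lim_{\epsilon\to0}\gamma_\epsilon(\omega)$
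per unit area has the form \eqref{newton}, with}
\be
\eta=\frac{A_2}{2},\qquad \zeta=-2\,\frac{n-1}{n}\,\eta+\mathcal S .
\label{thm1}
\ee
\emph{Here $\mathcal S$ is the coefficient of the Schwinger term in the
equal-time commutator,}
\be
\langle[T^{00}(\mathbf x),T^{0i}(0)]\rangle
=i\,\mathcal S\,\nabla^2\partial_i\delta(\mathbf x).
\label{schwinger}
\ee

\noindent\emph{Proof.} Integration over $y$ turns $\Theta_{AB}$ into
$\delta_{AB}$, and $\Delta_s$ into the two-dimensional Wightman function.
Introduce Rindler coordinates by $r=\kappa\ell^2/2$ and
$v=t+\kappa^{-1}\ln\kappa\ell$, and put $\nu=\omega/\kappa$. The normalised
modes are
$(\sinh\pi\nu/\pi^2\kappa)^{1/2}K_{i\nu}(\sqrt s\,\ell)\,e^{-i\omega t}$
\cite{CHM}. The Fourier transform in $t$ of the commutator function is
therefore
\[
\frac{2\sinh\pi\nu}{\pi\kappa}\,K_{i\nu}(\sqrt s\,\ell)\,K_{i\nu}(\sqrt s\,\ell').
\]
Passing from $t$ to $v$ inserts a phase $(\ell/\ell')^{i\nu}$. We integrate
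both arguments with $\chi\,dr=\chi\,\kappa\ell\,d\ell$ and divide by
$2\omega$. The component of squared mass $s$ then contributes to the friction
with weight
\be
\frac1{s^2}\,\frac{\sinh\pi\nu}{\pi\nu}\,
\Big|\int_0^\infty dx\;\chi\Big(\frac{\kappa x^2}{2s\epsilon}\Big)\,
x^{1+i\nu}K_{i\nu}(x)\Big|^2 .
\label{weight}
\ee
The integral is bounded by $\int_0^\infty xK_0\,dx=1$, and tends to
$2^{i\nu}\Gamma(1+i\nu)$ as $\epsilon\to0$. Since
$|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, the weight tends to $1/s^2$ for all
$\nu$. By dominated convergence the friction per unit area tends to
\[
\frac14\Big[A_2\Big(e_{AB}e^{AB}-\frac{(\tr e)^2}{n+1}\Big)
+A_0\frac{(\tr e)^2}{n+1}\Big].
\]
Comparison with \eqref{newton} gives $2\eta=A_2$ and
$\zeta=(A_2/n+A_0)/(n+1)$, so that
\be
\zeta+2\,\frac{n-1}{n}\,\eta=\frac{nA_2+A_0}{n+1}.
\label{long}
\ee
Acting on $\Delta_s$, we have $\Theta^{00}=-\nabla^2/s$ and
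$\Theta^{0i}=\partial_0\partial_i/s$. The $(00,0i)$ components of $P^{(2)}$
and $P^{(0)}$ are $n/(n+1)$ and $1/(n+1)$ times $\Theta^{00}\Theta^{0i}$. At
equal times, $\partial_0$ of the commutator function is
$-i\delta(\mathbf x)$. This gives \eqref{schwinger}, with $\mathcal S$ equal
to the right side of \eqref{long}. \hfill$\square$

\medskip
Damour's ratio therefore holds if and only if $\mathcal S=0$. This is the
value in the canonical algebra of energy and momentum densities, which has no
third derivative of $\delta(\mathbf x)$. Boulware and Deser \cite{BD}
observed that positive spectral densities force a Schwinger term, in
agreement with \eqref{nogo}. The condition $nA_2+A_0=0$ differs from the
isotropy sum rule of \cite{PTsum}, which unitary fields can satisfy.

The normalisation is fixed if gravity is induced. This means that the spin-2
response has no $p^2$ subtraction, so that it equals a constant minus
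$p^2\int ds\,\rho_2/[s(s+p^2)]$. The effective action for transverse
traceless $h$ then contains $-\frac18A_2(\partial_\lambda h_{\mu\nu})^2$. The
Einstein term is $-(\partial_\lambda h_{\mu\nu})^2/64\pi G$, so
$A_2=1/8\pi G$. With $\mathcal S=0$, Eq.~\eqref{thm1} is then exactly
\eqref{damour}.

\section{Viscosities of a black-hole horizon}

A black-hole spacetime has no representation like \eqref{KL}, and a different
argument is needed. We define a microscopic model, remove the cutoff
$\epsilon$, compute the mean stress, and then evaluate \eqref{work}.

\subsection{The model and the main result}

We use the following theorem of G\'erard (Theorem 1.1 of \cite{Gerard}; the
static case is due to Sanders \cite{Sanders}). Let a globally hyperbolic
spacetime $\mathcal M$ have a bifurcate Killing horizon, with a compact
connected bifurcation surface and a wedge reflection. Let it have a complete
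Cauchy surface through the bifurcation surface, and let $\xi$ be timelike in
the exterior, uniformly so near infinity (conditions (H1)--(H4) of
\cite{Gerard}). Then the double KMS state of a massive scalar at
$T=\kappa/2\pi$ has a unique Hadamard extension to $\mathcal M$, the
Hartle--Hawking state.

We assume these hypotheses. We do not assume any field equation for the
background. Schwarzschild black holes in every $D\geq4$ are included. The
Kerr exterior has no thermal equilibrium state, because $\xi$ becomes
spacelike far away \cite{KW}, so a rotating hole must be given a co-rotating
heat bath. For non-extremal Kerr--Newman, multiply the shift vector of the
co-rotating Boyer--Lindquist slicing by a cutoff that equals $1$ near the
horizon and is supported where $\xi$ is timelike. This makes $\xi$ timelike
throughout the exterior and leaves a neighbourhood of the horizon unchanged.

The model consists of minimally coupled real scalars $\phi_0,\dots,\phi_N$ in
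their Hartle--Hawking states. Their masses $m_j$ and integer Pauli--Villars
weights $c_j$ are defined by
\be
m_j^2=m_0^2+j^2M^2,\qquad
\sum_{j=0}^Nc_j\cos jx=\Big(2\sin\frac x2\Big)^{2N}.
\label{model}
\ee
Here $m_0>0$, and $M$ is a large integer in a fixed unit of inverse length.
The mean stress and the connected correlations, and hence $\cD_\epsilon$, are
summed over $j$ with weights $c_j$. There is no gravitational action. We show
in Lemma 3 that the fields induce the positive Newton constant
\be
\frac1{8\pi G}=\frac{C_D}{6}\,M^{D-2}\int_{-\infty}^\infty
\frac{(2\sin\frac x2)^{2N}}{|x|^{D-1}}\,dx,\qquad
C_D=\frac{\Gamma(\frac{D-1}2)}{4\pi^{(D+1)/2}} .
\label{G}
\ee

\medskip\noindent\textbf{Theorem 2.}
\emph{Fix $N\geq N_0$, where $N_0$ depends only on $D$. For every smooth
strain \eqref{strain} with compact support in the coordinate region
\eqref{metric}, the limit $\epsilon\to0$ of \eqref{work} exists, and as
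$M\to\infty$}
\be
\lim_{\epsilon\to0}\cD_\epsilon[h]=\int_{\cH}dv\,d^ny\,\sqrt q\,
\big(2\eta\,\sigma_{AB}\sigma^{AB}+\zeta\theta^2\big)+O(M^{D-4}\ln M).
\label{main}
\ee
\emph{Here $\eta$ and $\zeta$ are Damour's values \eqref{damour}, with $G$
given by \eqref{G}. The implied constant may depend on the background, $h$,
$m_0$ and $N$.}

\medskip
Since $1/G\propto M^{D-2}$, the error is of relative order $M^{-2}\ln M$.

It is useful to regard the fields as Fourier modes of one field of mass $m_0$
on $\mathcal M\times S^1$, with metric $g+dz^2$ and $z\in[-\pi,\pi]$. This
spacetime also satisfies G\'erard's hypotheses. By uniqueness, its
Hartle--Hawking function $\cW(x,x';z)$ is invariant under the flow of $\xi$
and the isometries of the circle. The two-point function of $\phi_j$ is
\be
W_j(x,x')=\int_{-\pi}^{\pi}dz\,\cos(jMz)\,\cW(x,x';z).
\label{KK}
\ee
As $\cW$ does not depend on $M$, this formula will control the limit
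$M\to\infty$.

\subsection{Removing the cutoff}

Let $\delta_h$ denote the retarded first-order response to a metric
perturbation $h$, and define
\[
\Pi(k,h)=\frac12\int k_{\mu\nu}\,\delta_h\big(\sqrt{-g}\,\langle T^{\mu\nu}\rangle\big).
\]
For each field, $X(h)=-\frac12\int\sqrt{-g}\,\phi_jV_h\phi_j$, where
\be
V_h=-\nabla_\mu a^{\mu\nu}\nabla_\nu+\tfrac12m_j^2\tr h,\qquad
a^{\mu\nu}=\tfrac12g^{\mu\nu}\tr h-h^{\mu\nu}.
\label{vertex}
\ee
The field responds by $\delta_h\phi_j=-\Delta^R_jV_h\phi_j$, where
$\Delta^R_j$ is the retarded inverse of $-\Box+m_j^2$. With $U_j$ the
symmetric part of $W_j$, this gives
\be
\Pi(k,h)=\Pi_c(k,h)+\sum_jc_j\iint\Delta^R_j(x,x')\,
\big[(V_k\otimes V_h)U_j\big](x,x').
\label{Pi}
\ee
The contact term $\Pi_c$ is the mean second variation of the action. It is
symmetric and contains no derivatives of $k$ or $h$. The antisymmetric part
of \eqref{Pi} is Kubo's relation
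$\Pi(k,h)-\Pi(h,k)=i\langle[X(k),X(h)]\rangle$. Hence
\be
\cD_\epsilon[h]=-\tfrac12\big[\Pi(\dot h_\epsilon,h_\epsilon)-\Pi(h_\epsilon,\dot h_\epsilon)\big].
\label{DPi}
\ee
Equation \eqref{Pi} is defined by point splitting. The next lemma, proved in
Appendix A, shows that the splitting can be removed after summing over $j$.
We write $H^s$ for the Sobolev spaces.

\medskip\noindent\textbf{Lemma 1.}
\emph{Given $K$, let $N$ be large enough in terms of $K$ and $D$. For
$p=0,1,2$, the sum $\sum_jc_jm_j^{2p}\,\Delta^R_j\otimes U_j$ is a finite sum
of terms $Y\otimes u$ or $u\otimes Y$ such that}
\begin{enumerate}
\item[(a)] \emph{$Y$ maps $H^s_{\rm comp}$ continuously to $H^{s+1}_{\rm loc}$ for every $s$;}
\item[(b)] \emph{$u(x,x')$ is of class $C^K$, and on $\cH\times\cH$ it is independent of $v$ and $v'$.}
\end{enumerate}

We take $K=2D+6$. Then $\delta_h\langle T^{\mu\nu}\rangle$ is continuous for
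smooth $h$.

\medskip\noindent\textbf{Lemma 2.}
\emph{For strains $k,h$ as in Theorem 2,}
\be
\lim_{\epsilon\to0}\Pi(k_\epsilon,h_\epsilon)=\Pi_+(k,h)\equiv
\frac12\int_{r>0}k_{\mu\nu}\,\delta_h\big(\sqrt{-g}\,\langle T^{\mu\nu}\rangle\big).
\label{Piplus}
\ee
\emph{The response on the right is to the smooth strain $h$, without cutoff.}

\medskip\noindent\emph{Proof.}
We first show that $\Pi(k_\epsilon,h_{\epsilon'})$ has a joint limit as
$\epsilon,\epsilon'\to0$. This is clear for $\Pi_c$. By Lemma 1 and
integration by parts, the rest is a finite sum of terms
\be
\iint Y\,(L_{k_\epsilon}\otimes L_{h_{\epsilon'}})u ,
\label{term}
\ee
where each $L_h$ is either $\nabla_\mu a^{\mu\nu}\nabla_\nu$ or
multiplication by $\tr h$.

For any smooth $\psi$, $L_{h_\epsilon}\psi$ converges in $H^{-1}$, because
$h_\epsilon$ converges in $L^2$. If $\partial_v\psi=0$ on $\cH$, it also
converges in $L^2$. Indeed, the only term in which $\chi$ is differentiated is
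$\epsilon^{-1}\chi'(r/\epsilon)\,a^{r\nu}\partial_\nu\psi$. By
\eqref{metric}, $h^{r\nu}=O(r)$ and $g^{r\nu}\partial_\nu=\partial_v+O(r)$,
so $a^{r\nu}\partial_\nu\psi=O(r)$. This term is therefore bounded and
supported in a layer of width $\epsilon$. In both cases the norms are at most
a constant times $\|\psi\|_{C^2}$, uniformly in $\epsilon$.

By (b) and Taylor's theorem,
\[
u=u_0(y,y')+r\,u_1(x,x')+r'u_2(x,x'),\qquad u_0,u_1,u_2\in C^{K-1}.
\]
Localise the $u_i$ with a partition of unity and expand them in Fourier
series, using only the variables $y,y'$ for $u_0$. Near the supports of $k$
and $h$ this gives
\[
u=\sum_a\psi_a(x)\,\tilde\psi_a(x'),\qquad
\sum_a\|\psi_a\|_{C^2}\|\tilde\psi_a\|_{C^2}<\infty ,
\]
and in each product one factor has zero $v$-derivative on $\cH$. So one of
$L_{k_\epsilon}\psi_a$ and $L_{h_{\epsilon'}}\tilde\psi_a$ converges in $L^2$
and the other in $H^{-1}$. By (a), $Y$ is a continuous bilinear form on
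$L^2\times H^{-1}$ and on $H^{-1}\times L^2$, for fixed compact supports.
Dominated convergence in $a$ gives the joint limit of \eqref{term}.

We may now take $\epsilon'\to0$ first. The causal past of the support of
$k_\epsilon$ meets the support of $h$ in a compact subset of $r>0$. Since the
response is retarded, $\Pi(k_\epsilon,h_{\epsilon'})=\Pi(k_\epsilon,h)$ for
small $\epsilon'$. Letting $\epsilon\to0$ gives \eqref{Piplus}.
\hfill$\square$

\subsection{The mean stress}

The next lemma is Sakharov's expansion, with an error bound that holds for
the retarded response in the Hartle--Hawking state.

\medskip\noindent\textbf{Lemma 3.}
\emph{With $G$ as in \eqref{G} and a metric-independent constant $\Lambda$,}
\be
\langle T_{\mu\nu}\rangle=-\frac1{8\pi G}\,(G_{\mu\nu}+\Lambda g_{\mu\nu})+O(M^{D-4}\ln M)
\label{induced}
\ee
\emph{uniformly on compact sets. The same estimate holds after applying
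$\delta_h$, for smooth $h$ of compact support.}

\medskip\noindent\emph{Proof.}
Square brackets will denote $x'=x$. Insert \eqref{KK} in the point-split
stress tensor, with $x$ and $x'$ spacelike separated. Integration by parts
replaces $m_j^2$ by $m_0^2-\partial_z^2$, and \eqref{model} gives
\begin{align}
\langle T_{\mu\nu}\rangle&=\int_{-\pi}^\pi dz\,\Big(2\sin\frac{Mz}2\Big)^{2N}t_{\mu\nu}(z),
\label{Tz}\\
t_{\mu\nu}&=[\nabla_\mu\nabla_{\nu'}\cW]-\tfrac12g_{\mu\nu}
\big([\nabla^\lambda\nabla_{\lambda'}\cW]+(m_0^2-\partial_z^2)[\cW]\big).\nonumber
\end{align}
For $2N>D+1$ the limit $x'\to x$ passes under the integral by dominated
convergence.

For $z\neq0$ the two points are spacelike separated and $t_{\mu\nu}$ is
smooth. Near $z=0$ we use the Hadamard expansion in $D+1$ dimensions,
\[
\cW=C_D\big\{w_0\,(d^2+z^2)^{(1-D)/2}+w_1\,(d^2+z^2)^{(3-D)/2}\big\}+\cdots ,
\]
where $d^2$ is the squared geodesic distance in $\mathcal M$. The omitted
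terms and their derivatives up to second order are $O(|z|^{3-D})$ at $x'=x$.
The standard coincidence limits are
\[
[\nabla_\mu\nabla_{\nu'}d^2]=-2g_{\mu\nu},\quad [w_0]=1,\quad
[\nabla_\mu\nabla_{\nu'}w_0]=-\frac{R_{\mu\nu}}6,\quad
[w_1]=\frac{R/6-m_0^2}{2(D-3)} .
\]
Substituting them, we find
\be
t_{\mu\nu}=C_D\Big(\frac{D-1}{|z|^{D+1}}-\frac{m_0^2}{2|z|^{D-1}}\Big)g_{\mu\nu}
-\frac{C_D}{6\,|z|^{D-1}}\,G_{\mu\nu}+O(|z|^{3-D}).
\label{tz}
\ee
The weight in \eqref{Tz} is at most $\min\{|Mz|^{2N},4^N\}$. The remainder
therefore contributes $O(\ln M)$ for $D=4$ and $O(M^{D-4})$ for $D>4$.
Extending the integral of the explicit terms to the real line costs $O(1)$.
This proves \eqref{induced} and \eqref{G}.

Now take the metric $g+\lambda h+dz^2$, and the state that agrees with $\cW$
before the perturbation. This state is Hadamard, and its difference from the
Hadamard parametrix is jointly smooth in $\lambda$ and the two points (Lemma
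6.2 of \cite{HW}). So \eqref{tz} can be differentiated at $\lambda=0$ with
the same remainder bound, which proves the second statement.
\hfill$\square$

\subsection{Computation of $\eta$ and $\zeta$}

We now prove Theorem 2. By \eqref{DPi} and Lemma 2, we need the antisymmetric
part of $\Pi_+$, into which we insert \eqref{induced}. The term in $\Lambda$
is symmetric in $k$ and $h$ and drops out. The Einstein term obeys the Green
identity
\[
k_{\mu\nu}\delta_h(\sqrt{-g}\,G^{\mu\nu})-(k\leftrightarrow h)
=-\tfrac12\sqrt{-g}\,\nabla_\lambda J^\lambda ,
\]
where
\begin{align}
J^\lambda={}&k_{\mu\nu}\nabla^\lambda h^{\mu\nu}-\tr k\,\nabla^\lambda\tr h
-2k_{\mu\nu}\nabla^\mu h^{\nu\lambda}\nonumber\\
&+k^{\lambda\nu}\nabla_\nu\tr h+\tr k\,\nabla_\nu h^{\lambda\nu}-(k\leftrightarrow h).
\label{J}
\end{align}
On $\cH$ we have $\nabla^\mu r=\xi^\mu$. Gauss's theorem gives
\be
\Pi_+(k,h)-\Pi_+(h,k)=-\frac1{32\pi G}\int_{\cH}\xi_\lambda J^\lambda+O(M^{D-4}\ln M).
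\label{flux}
\ee
This is the symplectic flux of general relativity through the horizon, whose
connection with the membrane stress is known classically \cite{PW}. We
evaluate it directly.

Since $h_{\mu\nu}\xi^\nu=0$ everywhere,
$\xi_\lambda\nabla^\mu h^{\nu\lambda}=-h^{\nu\lambda}\nabla^\mu\xi_\lambda$.
On $\cH$, $h^{\mu\nu}$ and $k^{\mu\nu}$ have only $AB$ components. Also
$\nabla_A\xi_B=\frac12(d\xi)_{AB}=0$ there, because the one-form $\xi$ pulls
back to zero on $\cH$. The third, fourth and fifth terms of \eqref{J}
therefore do not contribute, and in the first term $\xi\cdot\nabla$ can be
replaced by $\partial_v$. Thus
\[
\xi_\lambda J^\lambda=k^{AB}\dot h_{AB}-\tr k\,\tr\dot h-(k\leftrightarrow h).
\]
Set $k=\dot h$, integrate by parts in $v$ and use \eqref{DPi}. Up to the
error in \eqref{flux},
\be
\lim_{\epsilon\to0}\cD_\epsilon[h]
=\frac1{32\pi G}\int_{\cH}\big[\dot h_{AB}\dot h^{AB}-(\tr\dot h)^2\big]
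=\frac1{8\pi G}\int_{\cH}\Big[\sigma_{AB}\sigma^{AB}-\frac{n-1}{n}\,\theta^2\Big].
\ee
This is \eqref{main}, with
\be
\eta=\frac1{16\pi G},\qquad \zeta=-\frac{D-3}{D-2}\,\frac1{8\pi G}.
\ee
Theorem 2 is proved. \hfill$\square$

\medskip
For $D=4$ we recover the value $\zeta=-1/16\pi G$ of \cite{BS}. Appendix B
checks both coefficients by an independent calculation in momentum space.

\section{Discussion}

Both viscosities of the horizon-fluid follow from the equilibrium stress
fluctuations of the fields that induce gravity. Since $e_{AB}$ is arbitrary,
they are local and uniform over the horizon. Since $f$ is arbitrary, the
Newtonian form also holds on time scales of order $1/\kappa$, where no
hydrodynamic expansion is available. The leading result does not depend on
$\chi$, on the extension of the strain off the horizon, or on the distant
geometry. If the weights $c_j$ are read as a regulator, Theorem 2 says that
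matter fluctuations renormalise both viscosities in step with $1/G$, as they
do the entropy \cite{entropy,DLM}.

The explanation of the sign differs from that of \cite{BS}. All our responses
are retarded, and shear and expansion are treated alike. A future boundary
condition is needed to solve the Raychaudhuri equation for $\theta$, but not
to fix $\zeta$. By Theorem 1, the longitudinal viscosity
$\zeta+2\eta(n-1)/n$ is a Schwinger term. When that term is absent, a
positive $\eta$ forces a negative $\zeta$.

The results have three limitations. First, the model has weights of both
signs. By \eqref{nogo} this cannot be avoided in a Green--Kubo derivation,
but it means that the model is not a unitary quantum theory of gravity.
Second, we treat linear response about a non-extremal equilibrium. Third, on
a curved background the friction converges when tested against each fixed
pulse $f$, with $\epsilon\to0$ taken before $M\to\infty$. We do not claim
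uniformity for arbitrarily long pulses. In the Rindler limit, Theorem 1 holds
at each frequency, including $\omega=0$.

\appendix

\section{Proof of Lemma 1}

Expanding \eqref{model} at $x=0$ gives $\sum_jc_jm_j^{2l}=0$ for $l<N$. Thus
$\sum_jc_j(\cdot)$ is a multiple of the $N$-th divided difference in $m^2$.
By the Leibniz rule for divided differences, the sum in Lemma 1 is a finite
linear combination of terms $\Delta^R[a]\otimes U[b]$ with $a+b\geq N-2$.
Here $[a]$ denotes a divided difference of order $a$ over some of the masses.

Say that an operator gains $l$ derivatives if it maps $H^s_{\rm comp}$
continuously to $H^{s+l}_{\rm loc}$ for all $s$. Retarded and advanced
propagators gain one derivative. So does a Hadamard two-point function, which
up to a factor and a smooth kernel is a difference of distinguished
parametrices \cite{DH}. Hence every factor satisfies (a). In each term one
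factor has order at least $(N-2)/2$, so it suffices to prove (b) for divided
differences of large order.

\emph{The retarded factor.} By the resolvent identity, $\Delta^R[a]$ is
$(-1)^a$ times a composition of $a+1$ retarded propagators. It gains $a+1$
derivatives, so its kernel is $C^K$ for large $a$. The kernel vanishes for
$x'\in\cH$ and $x$ in the exterior. By continuity it vanishes on
$\cH\times\cH$.

\emph{The symmetric factor.} In the Hadamard series, the coefficient $l$
orders below the leading singularity is a polynomial of degree at most $l$ in
$m^2$. A divided difference of order $b$ removes the first $b$ terms. So for
large $b$, $U[b]$ has any prescribed number of continuous derivatives when
both points lie in a causal normal neighbourhood \cite{KW} of a Cauchy
surface.

Let $\tau$ rise from $0$ to $1$ within that neighbourhood. Put
$Q=-[\Box,\tau]$, which does not depend on the mass, and let $E_j$ be the
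retarded minus the advanced propagator. Every solution obeys
$\phi_j=E_jQ\phi_j$, so
\[
U_j=E_j\,Q\,U_j\,Q^{T}E_j^{T}.
\]
Apply the Leibniz rule to the three mass-dependent factors. In each term one
of them has order at least $b/3$. That factor is as smoothing as we wish for
large $b$, while the others lose a bounded number of derivatives. Hence
$U[b]$ is $C^K$ on all of $\mathcal M\times\mathcal M$, once $b$ exceeds a
bound depending only on $K$ and $D$.

Finally, $U[b]$ is invariant under the Killing flow. Flowing $x,x'\in\cH$ to
the past brings them to the endpoints of their generators on the bifurcation
surface. By continuity, $U[b](x,x')$ equals its value at those endpoints,
which does not depend on $v$ or $v'$. \hfill$\square$

\section{A check in momentum space}

We apply Theorem 1 to the model \eqref{model} in flat space with $D=4$. For
one scalar, $\phi^2$ has spectral density $\beta/8\pi^2$, where
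$\beta=(1-4m^2/s)^{1/2}$ and $s>4m^2$. In the centre-of-mass frame the
two-particle matrix element of $T_{ij}$ is $p_ip_j-\delta_{ij}s/4$ times that
of $\phi^2$, with $|\mathbf p|^2=s\beta^2/4$. Averaging over directions gives
\[
\frac{\rho_2}{s^2}=\frac{\beta^5}{960\pi^2},\qquad
\frac{\rho_0}{s^2}=\frac{\beta\,(3-\beta^2)^2}{384\pi^2}.
\]
Write either function as $\Phi(m^2/s)$. Its integral up to $s=L$ is
\[
\Phi(0)L+\Phi'(0)\,m^2\ln(L/m^2)+{\rm const}\cdot m^2+o(1).
\]
Since $\sum c_j=\sum c_jm_j^2=0$, the weighted integral converges absolutely
and equals $-\Phi'(0)Z$, where $Z=\sum_jc_jm_j^2\ln m_j^2$. Hence
\[
A_2=\frac{Z}{96\pi^2},\qquad A_0=-\frac{Z}{48\pi^2},\qquad
\mathcal S=0,\qquad \eta=-\zeta=\frac{Z}{192\pi^2}.
\]
On the other hand, $C_4=1/8\pi^2$, and the integral in \eqref{G} equals
$\sum_{j\geq1}c_jj^2\ln j$. So $1/16\pi G=Z/192\pi^2+O(\ln M)$, in agreement
with Theorem 2.

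\begin{thebibliography}{99}
\bibitem{Damour} T. Damour, in \emph{Proceedings of the Second Marcel Grossmann Meeting}, ed. R. Ruffini (North-Holland, 1982), p. 587.
\bibitem{PT} R. H. Price and K. S. Thorne, Phys. Rev. D \textbf{33}, 915 (1986).
\bibitem{Kubo} R. Kubo, Rep. Prog. Phys. \textbf{29}, 255 (1966).
\bibitem{BS} S. Bhattacharya and S. Shankaranarayanan, arXiv:1511.01377.
\bibitem{CBS} B. Cropp, S. Bhattacharya and S. Shankaranarayanan, arXiv:1607.06222.
\bibitem{BS2} S. Bhattacharya and S. Shankaranarayanan, arXiv:2211.07946.
\bibitem{CS} P. Candelas and D. W. Sciama, Phys. Rev. Lett. \textbf{38}, 1372 (1977).
\bibitem{CEL} G. Chirco, C. Eling and S. Liberati, arXiv:1005.0475.
\bibitem{LPTZ} D. D. Lapygin, G. Yu. Prokhorov, O. V. Teryaev and V. I. Zakharov, arXiv:2502.18199.
\bibitem{Prok} G. Yu. Prokhorov, arXiv:2601.02083.
\bibitem{Sakharov} A. D. Sakharov, Dokl. Akad. Nauk SSSR \textbf{177}, 70 (1967).
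\bibitem{entropy} L. Susskind and J. Uglum, Phys. Rev. D \textbf{50}, 2700 (1994); T. Jacobson, arXiv:gr-qc/9404039; V. P. Frolov, D. V. Fursaev and A. I. Zelnikov, Nucl. Phys. B \textbf{486}, 339 (1997).
\bibitem{DLM} J.-G. Demers, R. Lafrance and R. C. Myers, Phys. Rev. D \textbf{52}, 2245 (1995).
\bibitem{BD} D. G. Boulware and S. Deser, J. Math. Phys. \textbf{8}, 1468 (1967).
\bibitem{CHM} L. C. B. Crispino, A. Higuchi and G. E. A. Matsas, Rev. Mod. Phys. \textbf{80}, 787 (2008).
\bibitem{PTsum} G. Yu. Prokhorov and O. V. Teryaev, arXiv:2604.04222.
\bibitem{Gerard} C. G\'erard, arXiv:1806.07645.
\bibitem{Sanders} K. Sanders, Lett. Math. Phys. \textbf{105}, 575 (2015).
\bibitem{KW} B. S. Kay and R. M. Wald, Phys. Rep. \textbf{207}, 49 (1991).
\bibitem{HW} S. Hollands and R. M. Wald, arXiv:gr-qc/0404074.
\bibitem{PW} M. K. Parikh and F. Wilczek, Phys. Rev. D \textbf{58}, 064011 (1998); F. Hopfm\"uller and L. Freidel, Phys. Rev. D \textbf{95}, 104006 (2017).
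\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Acta Math. \textbf{128}, 183 (1972), Theorem 6.5.3; M. J. Radzikowski, Commun. Math. Phys. \textbf{179}, 529 (1996).
\end{thebibliography}

\end{document}
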